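\documentclass[12pt,centertags,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mr}{{\mathbb R}}
\newcommand{\md}{{\mathbb D}}
\newcommand{\mt}{{\mathbb T}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the Hansmann--Katriel bound]{A short proof of the Hansmann--Katriel bound on zeros of Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By computing a single Laurent coefficient, we prove the Hansmann--Katriel bound on the zeros of Cauchy transforms, in a stronger form which is optimal for every zero set.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of an inequality of Hansmann and Katriel \cite{HK} for the zeros of Cauchy transforms. These are the functions on the unit disk $\md$ of the form
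\[
 (K\mu)(w)=\int_\mt \frac{\mu(d\zeta)}{1-w\overline{\zeta}},
\]
with $\mu$ a finite complex Borel measure on the unit circle $\mt$. They form a space $\K$ with norm $\|h\|_\K=\inf\{\|\mu\| : K\mu=h\}$, where $\|\mu\|$ is the total variation of $\mu$.

Let $\Z(h)$ be the list of zeros of $h$ in $\md$, each repeated as often as its order, and let $(Bh)(w)=(h(w)-h(0))/w$ be the backward shift of $h$. The main result of \cite{HK}, Theorem 3 there, says that every $h\in\K$ with $h(0)=1$ satisfies
\begin{equation}\label{eq:HK}
 \sum_{z\in\Z(h)}\left(|z|^{-1}-1\right)\leq \|Bh\|_\K .
\end{equation}

The proof in \cite{HK}, which is the only one we know of, is operator-theoretic. The reciprocals of the zeros are realized as eigenvalues of a rank one perturbation of a unitary operator. Perturbation determinants are used to match orders of zeros with algebraic multiplicities, and the eigenvalues are then estimated by a trace norm inequality from \cite{H11}, which rests on Schur triangularization. A later estimate of Hansmann \cite{H13}, concerning the distances of the zeros from the support of the measure, also goes through operator theory. Hansmann and Katriel ask whether \eqref{eq:HK} has a function-theoretic proof. They record an argument of Golinskii, based on Jensen's formula, which treats $h\in H^1$ and gives the weaker bound $\|h-1\|_{H^1}$.

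We answer this question by dividing $h$ by a finite Blaschke product and computing the constant term of the quotient in two ways. Only the uniqueness of Laurent expansions is needed, and multiple zeros require no separate treatment.

Pairing a Cauchy transform with a Blaschke product that divides it is a classical device. It is an instance of the duality between $\K$ and the disk algebra, and it belongs to the theory of division by inner functions in $\K$, see \cite{VGH} and \cite{CMR}, Chapters 4 and 6. In its usual form it gives
\begin{equation}\label{eq:classical}
 \prod_{z\in\Z(h)}|z|^{-1}\leq\|h\|_\K .
\end{equation}
This does not yield \eqref{eq:HK}, because $\|h\|_\K$ can exceed $1+\|Bh\|_\K$ (see Remark \ref{rem:classical}). Our observation is that if one works with a measure representing $Bh$ instead, then the factor lost in the triangle inequality cancels exactly. The result is the following.

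\begin{thm}\label{thm:1}
Let $\mu$ be a finite complex Borel measure on $\mt$ and let $h(w)=1+w\,(K\mu)(w)$, $w\in\md$. Then
\[
 \prod_{z\in\Z(h)}|z|^{-1}\leq 1+\|\mu\| .
\]
\end{thm}

Theorem \ref{thm:1} is proved in the next section, and \eqref{eq:HK} is read off from it at the start of Section \ref{sec:Cauchy}. The rest of the note is not needed for \eqref{eq:HK}. It shows that the product bound is optimal, and it recovers the versions for contractions and for the real line given in \cite{HK}.

\section{The proof of Theorem \ref{thm:1}}\label{sec:proof}

We may assume that $h$ has zeros. Take any finite part $z_1,\ldots,z_n$ of the list $\Z(h)$ and put $p=|z_1\cdots z_n|$, which is positive since $h(0)=1$. It suffices to show that $1/p\leq 1+\|\mu\|$. The reciprocal Blaschke product
\[
 R(w)=\prod_{k=1}^n \frac{z_k}{|z_k|}\,\frac{1-\overline{z_k}\,w}{z_k-w}
\]
satisfies $R(0)=1/p$, $R(\infty)=p$ and $|R|=1$ on $\mt$. We expand
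\begin{align*}
 R(w)&=p+\sum_{j\geq1}c_j w^{-j}, && |w|>\max_k|z_k|,\\
 h(w)&=1+\sum_{j\geq1}w^j\int_\mt\zeta^{1-j}\,\mu(d\zeta), && |w|<1.
\end{align*}
Both series converge absolutely in the annulus $\max_k|z_k|<|w|<1$, so multiplying them gives the Laurent series of $hR$ there. But the zeros of $h$ cancel the poles of $R$. Hence $hR$ is holomorphic in all of $\md$, and the constant term of this Laurent series is $h(0)R(0)=1/p$. Therefore
\begin{equation}\label{eq:key}
 \frac1p-p=\sum_{j\geq1}c_j\int_\mt\zeta^{1-j}\,\mu(d\zeta)
 =\int_\mt\zeta\,\bigl(R(\zeta)-p\bigr)\,\mu(d\zeta),
\end{equation}
the last step because the series for $R$ converges uniformly on $\mt$. Since $|R-p|\leq 1+p$ on $\mt$, we obtain
\[
 (1+p)\left(\frac1p-1\right)=\frac1p-p\leq(1+p)\,\|\mu\| .
\]
Dividing by $1+p$ completes the proof. \qed

\section{Cauchy transforms}\label{sec:Cauchy}

We can now state the inequality of Hansmann and Katriel together with its refinement.

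\begin{thm}\label{thm:2}
If $h\in\K$ and $h(0)=1$, then $Bh\in\K$ and
\begin{equation}\label{eq:main}
 \sum_{z\in\Z(h)}\left(|z|^{-1}-1\right)
 \leq \Bigl(\prod_{z\in\Z(h)}|z|^{-1}\Bigr)-1
 \leq\|Bh\|_\K .
\end{equation}
\end{thm}

\begin{proof}
If $h=K\nu$, then $Bh=K(\overline{\zeta}\nu)\in\K$. As in Golinskii's argument, the first inequality is $1+\sum x_k\leq\prod(1+x_k)$ for $x_k\geq0$. For the second, apply Theorem \ref{thm:1} to each $\mu$ with $K\mu=Bh$ and take the infimum.
\end{proof}

\begin{rem}\label{rem:classical}
If $h=K\nu$, the computation of Section \ref{sec:proof} gives $1/p=\int_\mt R\,d\nu$, and hence the classical bound \eqref{eq:classical}. To compare the two bounds, take the example $h(w)=1+w/(1+w)$ from \cite{HK}. Its only zero is $-1/2$, and $Bh$ is the Cauchy transform of the unit mass at $-1$, so all three terms in \eqref{eq:main} equal $1$. On the other hand, if $h=K\nu$ and $0<r<1$, then
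\[
 \int_\mt\frac{r+\overline{\zeta}}{1+r\overline{\zeta}}\,\nu(d\zeta)
 =r+(1-r^2)(Bh)(-r)=1+2r .
\]
The integrand has modulus one, so $\|h\|_\K\geq3>1+\|Bh\|_\K$.
\end{rem}

In \cite{HK}, inequality \eqref{eq:HK} is deduced from a statement about contractions, Theorem 1 there. That statement also follows from our Theorem \ref{thm:1}, again in product form. The proof is in the appendix.

\begin{cor}\label{cor:1}
Let $A$ be a linear operator with $\|A\|\leq1$ on a complex Hilbert space $\hil$, let $\phi,\psi\in\hil$, and put $h(w)=1+w\langle(I-wA)^{-1}\phi,\psi\rangle$ for $w\in\md$. Then
\[
 \sum_{z\in\Z(h)}\left(|z|^{-1}-1\right)
 \leq \Bigl(\prod_{z\in\Z(h)}|z|^{-1}\Bigr)-1
 \leq\|\phi\|\,\|\psi\| .
\]
\end{cor}

The first inequality in \eqref{eq:main}, and with it \eqref{eq:HK}, is strict as soon as $\Z(h)$ has two entries. The next theorem shows that the second inequality cannot be improved for any zero set. Extremal problems of this kind, in which a norm is minimized over functions with $h(0)=1$ and prescribed zeros, have been studied for various spaces by Nikolski \cite{N}; see also \cite{BHKZ}. From now on, $m$ is normalized Lebesgue measure on $\mt$.

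\begin{thm}\label{thm:3}
Let $(z_k)$ be a nonempty finite or infinite sequence in $\md$ with $p=\prod_k|z_k|>0$. Then there is $h\in\K$ with $h(0)=1$, $\Z(h)=(z_k)$ and $\|Bh\|_\K=1/p-1$.
\end{thm}

\begin{proof}
Since $p>0$, we have $\sum_k(1-|z_k|)<\infty$. Let $b$ be the Blaschke product with zeros $(z_k)$ and $b(0)=p$. Then $|b|<1$ in $\md$, so $(1-b)/(1+b)$ has positive real part, and it is real at $0$. By the Herglotz representation theorem there is a positive measure $\sigma$ on $\mt$ (an Aleksandrov--Clark measure of $b$, see \cite{CMR}) such that
\[
 \frac{1-b(w)}{1+b(w)}
 =\int_\mt\frac{1+w\overline{\zeta}}{1-w\overline{\zeta}}\,\sigma(d\zeta)
 =2(K\sigma)(w)-\|\sigma\| .
\]
Setting $w=0$ gives $\|\sigma\|=(1-p)/(1+p)$. The function
\[
 h=\frac{1+p}{p}\,\frac{b}{1+b}=\frac1p-\frac{1+p}{p}\,K\sigma
\]
has the same zeros as $b$ and satisfies $h(0)=1$. It lies in $\K$ because $Km=1$. Finally,
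\[
 \|Bh\|_\K=\frac{1+p}{p}\,\|K(\overline{\zeta}\sigma)\|_\K
 \leq\frac{1+p}{p}\,\|\sigma\|=\frac1p-1,
\]
and Theorem \ref{thm:2} gives the opposite inequality.
\end{proof}

\begin{rem}
The bound for the real line stated in the last remark of \cite{HK} has an equally short proof. Let $\mu$ be a finite complex Borel measure on $\mr$ with $\mu(\mr)=1$ and $\int_\mr|s|\,|\mu|(ds)<\infty$, and let
\[
 h(\lambda)=\int_\mr\frac{\mu(ds)}{s-\lambda},\qquad \im\lambda>0 .
\]
Take zeros $\lambda_1,\ldots,\lambda_n$ of $h$, none repeated more often than its order, and put
\[
 y=\sum_{k=1}^n\im\lambda_k,\qquad
 R(s)=\prod_{k=1}^n\frac{s-\overline{\lambda_k}}{s-\lambda_k}.
\]
The rational function $s(R(s)-1)-2iy$ vanishes at infinity. It is therefore a linear combination of fractions $(s-\lambda_k)^{-j}$, where $j\geq1$ does not exceed the order of the zero $\lambda_k$. Each such fraction has $\mu$-integral $h^{(j-1)}(\lambda_k)/(j-1)!=0$. In place of \eqref{eq:key} we thus get
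\[
 2iy=\int_\mr s\,\bigl(R(s)-1\bigr)\,\mu(ds).
\]
Since $|R-1|\leq2$ on $\mr$, it follows that $y\leq\int_\mr|s|\,|\mu|(ds)$. The same bound then holds for the sum of the imaginary parts of all zeros of $h$.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Only the second inequality needs proof. We use the operator-valued Poisson kernel, familiar from Heinz's proof \cite{Heinz} of von Neumann's inequality. The inner product is taken to be linear in its first argument.

Fix $0<r<1$. For $\zeta\in\mt$ put $S(\zeta)=(I-r\zeta A)^{-1}$ and
\[
 P(\zeta)=S(\zeta)+S(\zeta)^*-I=S(\zeta)^*\,(I-r^2A^*A)\,S(\zeta)\geq0 .
\]
The Neumann series gives
\[
 \int_\mt\zeta^{-j}P(\zeta)\,m(d\zeta)=r^jA^j,\qquad j\geq0 .
\]
Hence the measure $\mu_r(d\zeta)=r\langle P(\zeta)\phi,\psi\rangle\,m(d\zeta)$ satisfies
\[
 1+w\,(K\mu_r)(w)=1+\sum_{j\geq0}(rw)^{j+1}\langle A^j\phi,\psi\rangle=h(rw).
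\]
By the Cauchy--Schwarz inequality, first for the positive form $\langle P(\zeta)\,\cdot\,,\cdot\,\rangle$ and then in $L^2(m)$,
\[
 \|\mu_r\|^2\leq\int_\mt\langle P\phi,\phi\rangle\,dm\,\int_\mt\langle P\psi,\psi\rangle\,dm
 =\|\phi\|^2\|\psi\|^2 .
\]
Now let $z_1,\ldots,z_n$ be a finite part of $\Z(h)$ and take $r>\max_k|z_k|$. The points $z_k/r\in\md$ are zeros of $w\mapsto h(rw)$, so Theorem \ref{thm:1} gives
\[
 r^n|z_1\cdots z_n|^{-1}\leq1+\|\phi\|\,\|\psi\| .
\]
It remains to let $r\to1$ and to take the supremum over all finite parts of $\Z(h)$.
\end{proof}

\end{document}
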